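# The exact range of Shelah's colouring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved $\mathrm{Pr}_1(\mu^{++},\mu^{++},\mu^{++},\mu)$ for regular $\mu$. We extend this theorem in ZFC to every infinite $\mu$, with lower blocks of size $<\operatorname{cf}\mu$ and upper blocks of size $<\mu$. We then show, relative to a measurable cardinal, that neither bound can be raised, even for two colours. The tool is a new consistent positive partition relation at the successor of any regular uncountable cardinal. It follows that $\mathrm{Pr}_1(\aleph_2,\aleph_2,\aleph_2,\aleph_1)$ is independent of ZFC, as is $\mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda^+,\lambda)$ for inaccessible $\lambda$. This settles all cases of Question 2.3 of Shelah's paper.

## 1. Introduction

For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$. We use the same notation when one side is a single ordinal.

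Let $\kappa$ be regular and $\chi_0,\chi_1<\kappa$. We write $\mathrm{Pr}(\kappa,\vartheta;\chi_0,\chi_1)$ if there is $c:[\kappa]^2\to\vartheta$ with the following property.

> Whenever $\mathcal A\subseteq[\kappa]^{<\chi_0}$ and $\mathcal B\subseteq[\kappa]^{<\chi_1}$ each consist of $\kappa$ pairwise disjoint nonempty sets, and $\tau<\vartheta$, there are $a\in\mathcal A$ and $b\in\mathcal B$ with $a<b$ and $c[a\times b]=\{\tau\}$.

This is the principle $\mathrm{Pr}_1(\kappa,\kappa,\vartheta,(\chi_0,\chi_1))$ of [9]. For infinite $\chi_0=\chi_1=\chi$ it is equivalent to the usual one-family principle $\mathrm{Pr}_1(\kappa,\kappa,\vartheta,\chi)$, as one sees by passing to unions $a\cup b$.

### Previous results

Shelah [8] proved $\mathrm{Pr}_1(\mu^{++},\mu^{++},\mu^{++},\mu)$ for regular $\mu$. Rinot's theorem [4] gives $\mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda^+,\chi)$ for all regular $\chi<\lambda$. Question 2.3 of [8] asks about the remaining cases at successors of regular uncountable cardinals:

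* $\mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda^+,\lambda)$ for inaccessible $\lambda$;
* $\mathrm{Pr}_1(\mu^{++},\mu^{++},\mu^{++},\mu)$ for singular $\mu$.

The companion problem at successor $\lambda$, whether $\mathrm{Pr}_1(\aleph_2,\aleph_2,\vartheta,\aleph_1)$ holds for $\vartheta=\aleph_2$ or at least for $\vartheta=2$, is posed in [9]. See [6] for the history.

The best previous results on these questions use additional hypotheses. For regular uncountable $\lambda$, the principle $\mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda^+,\lambda)$ follows from each of:

* $2^\lambda=\lambda^+$, or just the stick principle at $\lambda^+$ (Rinot–Zhang [5]);
* a nonreflecting stationary subset of $\lambda^+$ consisting of points of cofinality $<\lambda$ (Shelah [10]);
* $\square(\lambda^+)$ (Rinot–Zhang [6]).

By the last result, a failure requires $\lambda^+$ to be weakly compact in $L$. For $\lambda=\aleph_0$ the principle is independent of ZFC (Galvin [1]).

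### New results

**Theorem A (ZFC).** For every infinite cardinal $\mu$, $\ \mathrm{Pr}(\mu^{++},\mu^{++};\operatorname{cf}\mu,\mu)$ holds.

For regular $\mu$ this is Shelah's theorem. For singular $\mu$, the earlier theorems give a separate colouring for each bound $\chi<\mu$. Here one colouring handles upper blocks of all sizes below $\mu$.

For the main theorem, fix a regular uncountable $\lambda$. A pair of cardinals $(\chi,\theta)$ is *suitable* if $2\le\chi\le\lambda$, $1\le\theta<\lambda$, and every set of size $<\lambda$ is a union of $\theta$ sets of size $<\chi$. The pair $(\lambda,1)$ is suitable. If $\lambda=\mu^+$, so are $(\mu,\operatorname{cf}\mu)$ and $(2,\mu)$.

A colouring $c:[\kappa]^2\to2$ is *$\chi$-rich* if for every unbounded $Y\subseteq\kappa$ there is $\eta<\kappa$ such that
$$\forall b\in[\kappa\setminus\eta]^{<\chi}\ \ \exists\alpha\in Y\cap\eta\ \ \forall\beta\in b\quad c(\alpha,\beta)=0 .$$

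**Theorem B.** Let $\kappa$ be measurable with $2^\kappa=\kappa^+$, and let $\lambda<\kappa$ be regular and uncountable. There is a ${<}\lambda$-closed $\kappa^+$-c.c. poset that forces $\kappa=\lambda^+$, $\lambda^{<\lambda}=\lambda$, and the following statement.

> For every suitable $(\chi,\theta)$ and every $\chi$-rich $c:[\kappa]^2\to2$ there are sets $a_i\subseteq\kappa$ $(i<\kappa)$ of order type $\theta$ such that, for all $i<k$, we have $a_i<a_k$ and $\forall\beta\in a_k\ \exists\alpha\in a_i\ \ c(\alpha,\beta)=0$.

In particular, every $\lambda$-rich colouring has a $0$-homogeneous set of size $\lambda^+$. This is a higher analogue of Todorcevic's relation $\omega_1\to(\omega_1,(\omega_1;\mathrm{fin}\ \omega_1))^2$ from [11]. The hypothesis $2^\kappa=\kappa^+$ can be arranged by a collapse that adds no subsets of $\kappa$.

**Corollary C.** In the model of Theorem B:

1. $\mathrm{Pr}(\lambda^+,2;2,\lambda)$ fails, and hence so does $\mathrm{Pr}_1(\lambda^+,\lambda^+,2,\lambda)$.
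2. If $\lambda=\mu^+$, then $\mathrm{Pr}(\mu^{++},2;(\operatorname{cf}\mu)^+,\mu)$ and $\mathrm{Pr}(\mu^{++},2;\mu^+,2)$ fail.
3. If $\lambda=\mu^+$ with $\mu$ singular, then $\mathrm{Pr}_1(\mu^{++},\mu^{++},2,\mu)$ fails.

*Proof.* It suffices to refute $\mathrm{Pr}(\kappa,2;\theta^+,\chi)$ for suitable $(\chi,\theta)$, where $1^+=2$. Let $c$ be a witness.

Suppose $Y$ shows that $c$ is not $\chi$-rich. Recursively choose $\alpha_i\in Y$, an ordinal $\eta_i>\alpha_i$, and a counterexample $b_i\subseteq\kappa\setminus\eta_i$ for $\eta_i$, with $\alpha_i$ above all earlier choices. If $\alpha_i<b_k$, then $\alpha_i\in Y\cap\eta_k$. So the families $\{\{\alpha_i\}:i<\kappa\}$ and $\{b_i:i<\kappa\}$ have no rectangle of colour $0$, a contradiction.

Thus $c$ is $\chi$-rich. For the sets given by Theorem B, the families $\{a_i:i<\kappa\}$ and $\{\{\min a_i\}:i<\kappa\}$ have no rectangle of colour $1$, again a contradiction. ∎

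So both size bounds in Theorem A are optimal. Taking $\lambda=\aleph_1$ gives a model of CH in which $\mathrm{Pr}_1(\aleph_2,\aleph_2,2,\aleph_1)$ fails. An inaccessible $\lambda$ stays inaccessible, because the forcing is ${<}\lambda$-closed. Since GCH gives positive answers by [5], all the questions above are independent of ZFC, relative to a measurable cardinal. We do not determine whether a weakly compact cardinal suffices.

**Sources of ideas.** Section 2 combines the weights and the stepping-up argument of [8] with a standard argument about scales [7].

The forcing follows Todorcevic's idea of separating points by side conditions [11], and Laver and Shelah's use of a large cardinal to amalgamate infinite conditions [3]. Our promises are modelled on Jensen's fast clubs and on the measure-one sets of Magidor and Radin forcing. Residues come from Mitchell's strong genericity. The splitting of a set of size $\mu$ into $\operatorname{cf}\mu$ small pieces is used similarly in [5, §2].

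Jakob and Zhang [2] analyse a related single forcing with countable conditions, and point to iteration as the main obstacle. Lemma 5.1 overcomes this obstacle for our posets.

## 2. Proof of Theorem A

By [8, Conclusion 4.2] we may assume that $\mu$ is singular. In this section $\rho=\operatorname{cf}\mu$, $\lambda=\mu^+$ and $\kappa=\mu^{++}$.

By Shelah's scale theorem [7, Chapter II], there are an increasing sequence $\langle\mu_k:k<\rho\rangle$ of regular cardinals above $\rho$ with limit $\mu$, and a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ that is increasing and cofinal in $\prod_k\mu_k$ under eventual domination. For $\alpha<\beta<\lambda$, let $\Delta(\alpha,\beta)$ be the least $k$ such that $f_\alpha(l)<f_\beta(l)$ for all $l\ge k$. Fix:

* a map $\varphi:\rho\to\rho$ taking every value cofinally often;
* a map $\psi:\lambda\to\lambda$ taking every value stationarily often on each cofinality $\mu_k$;
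* a club $e_\beta\subseteq\beta$ of order type $\operatorname{cf}\beta$, for each limit $\beta<\lambda$.

Define $D:[\lambda]^{<\omega}\to\lambda$ as follows. Given $s$, let $m=\max s$. Let $k+1$ be the maximum of $\Delta(\xi,m)$ over $\xi\in s\cap m$, and let $\alpha^*$ be the largest $\xi$ attaining it. Among the $\xi\in s$ with $\xi>\alpha^*$ and $\operatorname{cf}\xi=\mu_{\varphi(k)}$, take the one maximizing
$$w(\xi)=\operatorname{otp}\bigl(e_\xi\cap\max(s\cap\xi)\bigr),$$
and put $D(s)=\psi(\xi)$. If this procedure does not determine a unique $\xi$, put $D(s)=0$.

**Lemma 2.1.** Let $\sigma<\mu$ and $\varepsilon<\lambda$. For $\alpha<\lambda$, let $u_\alpha,v_\alpha\subseteq\lambda$ satisfy $\alpha\in u_\alpha\cap v_\alpha$, $|u_\alpha|\le\sigma$ and $|v_\alpha|<\rho$. Then there are $\alpha<\beta$ such that $D(s)=\varepsilon$ for every finite $s$ with $\{\alpha,\beta\}\subseteq s\subseteq u_\alpha\cup v_\beta$.

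*Proof.* Fix $n$ with $\mu_n>\sigma$. By Fodor's lemma there are a stationary set $T$ of points of cofinality $\mu_n$ and $\psi$-value $\varepsilon$, and ordinals $k_0<\rho$, $\iota<\mu_n$ and $\xi^*<\min T$, such that for every $\beta\in T$:

1. $\Delta(\xi,\xi')\le k_0$ for all $\xi<\xi'$ in $v_\beta$;
2. $\operatorname{otp}(e_{\xi'}\cap\xi)<\iota$ for all $\xi<\xi'$ in $u_\beta\cup v_\beta$ with $\operatorname{cf}\xi'=\mu_n$;
3. $v_\beta\cap\beta\subseteq\xi^*$ and $\operatorname{otp}(e_\beta\cap\xi^*)\ge\iota$;
4. $u_\alpha\subseteq\beta$ for all $\alpha<\beta$.

Since $\{f_\alpha:\alpha\in T\}$ is cofinal, there is $k_1$ such that $\{f_\alpha(k):\alpha\in T\}$ is unbounded in $\mu_k$ for all $k\ge k_1$. Let $X_k\in[T]^{\mu_k}$ witness this unboundedness. For $l\ge n$ put
$$g(l)=\sup\{f_\xi(l): k_1\le k<l,\ \alpha\in X_k,\ \xi\in u_\alpha\}<\mu_l .$$
Choose $\beta\in T$ above $\bigcup_kX_k$, and $k_2\ge n$, such that $g(l)<f_\beta(l)$ for all $l\ge k_2$. Choose $k\ge k_0,k_1,k_2$ with $\varphi(k)=n$. Finally choose $\alpha\in X_k$ with $f_\alpha(k)\ge f_m(k)$ for all $m\in v_\beta$.

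Let $s$ be as in the statement. Then $m=\max s\in v_\beta\setminus\beta$. For $\xi\in u_\alpha$ and $l>k$ we have $f_\xi(l)\le g(l)<f_\beta(l)\le f_m(l)$. So $\Delta(\xi,m)\le k+1$, with equality for $\xi=\alpha$. For $\xi\in v_\beta\cap m$ we have $\Delta(\xi,m)\le k$. Thus the definition of $D(s)$ recovers $k$, and $\alpha\le\alpha^*<\beta$.

Now let $\xi\in s$ be above $\alpha^*$ and of cofinality $\mu_n$. If $\xi\ne\beta$, then $\xi$ and its predecessor in $s$ both lie in $u_\alpha$ or both lie in $v_\beta$. So $w(\xi)<\iota\le w(\beta)$. Hence $D(s)=\psi(\beta)=\varepsilon$. ∎

We now step up to $\kappa$ using Todorcevic's walks. For limit $\beta<\kappa$ fix a club $C_\beta\subseteq\beta$ of order type $\le\lambda$, and let $C_{\beta+1}=\{\beta\}$. For $\alpha<\beta$ put $\beta_0=\beta$ and $\beta_{l+1}=\min(C_{\beta_l}\setminus\alpha)$, until $\alpha$ is reached. Let $\mathrm{Tr}(\alpha,\beta)$ be the set of those $\beta_l$ that are above $\alpha$.

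Let $S=\{\delta<\kappa:\operatorname{cf}\delta=\lambda\}$. If $\delta\in S$, then $C_\xi\cap\delta$ is bounded in $\delta$ for every $\xi>\delta$. Hence for every set $X>\delta$ of size $<\lambda$ there is $\eta(\delta,X)<\delta$ such that
$$\mathrm{Tr}(\alpha,\beta)=\mathrm{Tr}(\delta,\beta)\cup\mathrm{Tr}(\alpha,\delta)\qquad\text{for }\beta\in X\text{ and }\eta(\delta,X)<\alpha<\delta. \tag{2.1}$$

Fix $h_1:\kappa\to\lambda$ and $h_2:\kappa\to\kappa$, each taking every value stationarily often on $S$. Fix sets $A_\xi\in[\lambda]^\lambda$ $(\xi<\kappa)$ with pairwise intersections of size $<\lambda$. Put $c(\alpha,\beta)=h_2(\xi)$, where $\xi$ is the largest member of $\mathrm{Tr}(\alpha,\beta)$ with
$$D(h_1[\mathrm{Tr}(\alpha,\beta)])\in A_\xi .$$
If there is no such $\xi$, put $c(\alpha,\beta)=0$.

Let $\mathcal A,\mathcal B,\tau$ be given. We may assume that all members of $\mathcal B$ have size at most some infinite $\sigma<\mu$. For $\gamma\in S$ with $h_2(\gamma)=\tau$, choose $b_\gamma\in\mathcal B$ above $\gamma$, and choose
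$$\varepsilon_\gamma\in A_\gamma\setminus\bigcup\{A_\xi:\beta\in b_\gamma,\ \xi\in\mathrm{Tr}(\gamma,\beta)\}.$$
On a stationary set $T$, the values $\varepsilon_\gamma=\varepsilon$ and $\eta(\gamma,b_\gamma)=\eta^*$ are constant.

Fix $i<\lambda$. For each $\gamma'\in S$ with $h_1(\gamma')=i$ choose some $\gamma\in T$ above $\gamma'$, and apply Fodor's lemma to $\gamma'\mapsto\eta(\gamma',b_\gamma)$. By (2.1) we obtain $\eta_i<\kappa$ with this property: for every $\delta>\eta_i$ there is $\gamma\in T$ above $\delta$ such that $i\in h_1[\mathrm{Tr}(\delta,\beta)]$ for all $\beta\in b_\gamma$.

Let $C$ be the club of $\zeta<\kappa$ such that every interval $(\eta,\zeta)$ with $\eta<\zeta$ includes a member of $\mathcal A$. Choose $\delta\in S$ above $\eta^*$ and all the $\eta_i$, such that $\delta$ is a limit point of $C\cap S\cap h_1^{-1}\{i\}$ for every $i$. For each $i<\lambda$ choose:

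* $\gamma_i\in T$ above $\delta$, as in the previous paragraph;
* $\zeta_i\in C\cap S\cap\delta$ with $h_1(\zeta_i)=i$, above $\eta^*$ and above $\sup_{l\le i}\eta(\delta,b_{\gamma_l})$;
* $a_i\in\mathcal A$ below $\zeta_i$, above these two ordinals and above $\eta(\zeta_i,\{\delta\})$.

Put $u_i=\bigcup_{\beta\in b_{\gamma_i}}h_1[\mathrm{Tr}(\delta,\beta)]$ and $v_i=\bigcup_{\alpha\in a_i}h_1[\mathrm{Tr}(\alpha,\delta)]$. Let $i<i'$ be given by Lemma 2.1.

Let $\alpha\in a_{i'}$ and $\beta\in b_{\gamma_i}$. By (2.1) at $\delta$ and at $\zeta_{i'}$,
$$\{i,i'\}\subseteq h_1[\mathrm{Tr}(\alpha,\beta)]\subseteq u_i\cup v_{i'},$$
so $D(h_1[\mathrm{Tr}(\alpha,\beta)])=\varepsilon$. By (2.1) at $\gamma_i$, the largest $\xi\in\mathrm{Tr}(\alpha,\beta)$ with $\varepsilon\in A_\xi$ is $\gamma_i$. Therefore $c(\alpha,\beta)=\tau$. This proves Theorem A. ∎

## 3. The forcing

From now on $\kappa$ and $\lambda$ are as in Theorem B. Let $U$ be a normal measure on $\kappa$, with ultrapower $j:V\to M$. Recall that $M$ is closed under $\kappa$-sequences. An *ideal on $\alpha$* always means a $\lambda$-complete ideal containing all bounded subsets of $\alpha$.

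For $A\subseteq\delta\times\kappa$, *column* $\zeta$ is the set $A_\zeta=\{\alpha:(\zeta,\alpha)\in A\}$, and *row* $\alpha$ is the set $\{\zeta:(\zeta,\alpha)\in A\}$. We write $A^{<\alpha}$ and $A^{\ge\alpha}$ for the parts of $A$ in the indicated rows. Call $A$ *thin* if row $\alpha$ has size at most $|\alpha|+\lambda$ for every $\alpha$.

For $\delta<\kappa^+$ fix a continuous $\subseteq$-increasing sequence $\langle I^\delta_\alpha:\alpha<\kappa\rangle$ with union $\delta$ and $|I^\delta_\alpha|\le|\alpha|$. Then $j(I^\delta)_\kappa=j[\delta]$. If $A\subseteq\delta\times\kappa$ is thin, then $A^{<\alpha}\subseteq I^\delta_\alpha\times\alpha$ for club many $\alpha$.

By recursion on $\xi<\kappa^+$ we construct the following objects.

* A set $S_\xi\in U$, functions $m^\xi_\alpha$ for $\alpha\in S_\xi$, and a $\kappa^+$-c.c. poset $P_\xi$.
* A normal ideal $J_\xi$ on $\kappa$, with $J_\xi\in M$ and $J_\xi\cap U=\emptyset$.
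* A suitable pair $(\chi_\xi,\theta_\xi)$ and a $P_\xi$-name $\dot c_\xi$ for a $\chi_\xi$-rich colouring of $[\kappa]^2$. These are arbitrary until Section 6.
* For $\alpha<\beta<\kappa$, an antichain $W^\xi_{\alpha,\beta}\subseteq P_\xi$ that is maximal among the conditions forcing $\dot c_\xi(\alpha,\beta)=0$.

Suppose all this has been done for $\xi<\delta$. A *$\delta$-promise* is a thin set $F\subseteq\delta\times\kappa$ with $F_\zeta\in J_\zeta$ for all $\zeta<\delta$. It will be a set of forbidden positions.

The function $(j(\zeta),\kappa)\mapsto J_\zeta$, for $\zeta<\delta$, belongs to $M$. So it equals $j(m^\delta)_\kappa$ for some sequence $\langle m^\delta_\alpha:\alpha<\kappa\rangle$. Let $S_\delta$ be the set of inaccessible $\alpha\in(\lambda,\kappa)$ such that:

* $m^\delta_\alpha$ is a function on $I^\delta_\alpha\times\{\alpha\}$ whose values are ideals on $\alpha$;
* for every $\xi\in I^\delta_\alpha$, we have $\alpha\in S_\xi$ and $m^\xi_\alpha\subseteq m^\delta_\alpha$.

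By Łoś's theorem $S_\delta\in U$. Likewise, for every $\delta$-promise $F$,
$$\{\alpha\in S_\delta:\ \forall\zeta\in I^\delta_\alpha\ \ F_\zeta\cap\alpha\in m^\delta_\alpha(\zeta,\alpha)\}\in U. \tag{3.1}$$

Conditions will be quadruples. Unions and inclusions of quadruples are taken coordinatewise. A single component is identified with the quadruple whose other components are empty.

**Definition.** $P_\delta$ consists of all $p=(f,g,x,F)$ satisfying (P1)–(P6), ordered by reverse inclusion.

* **(P1)** $f$ is a condition in the Lévy collapse $\mathrm{Col}(\lambda,{<}\kappa)$, with domain contained in $\lambda\times\kappa$.
* **(P2)** $g$ is a function whose domain is a thin subset of $\delta\times\kappa$ with fewer than $\lambda$ nonempty rows. The members of its domain are called *guards*. If $(\zeta,\alpha)$ is a guard, then $\alpha>\lambda$ is inaccessible and $g(\zeta,\alpha)$ is an ideal on $\alpha$.
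* **(P3)** $x$ is a set of fewer than $\lambda$ pairs $(\xi,a)$, called *blocks in column $\xi$*, where $\xi<\delta$ and $a\subseteq S_\xi$ has order type $\theta_\xi$. Distinct blocks $(\xi,a),(\xi,a')$ satisfy $a<a'$ or $a'<a$. If $(\xi,a)$ is a block and $(\xi,\alpha)$ is a guard, then $a<\alpha$ or $\alpha<a$.
* **(P4)** $F$ is a $\delta$-promise. Every block $(\xi,a)$ satisfies $a\cap F_\xi=\emptyset$. Every guard $(\zeta,\alpha)$ satisfies $F_\zeta\cap\alpha\in g(\zeta,\alpha)$.
* **(P5)** If $(\xi,a)$ is a block and $\alpha\in a$, then $m^\xi_\alpha\subseteq g$.
* **(P6)** If $(\xi,a),(\xi,a')$ are blocks with $a<a'$, and $\beta\in a'$, then $p$ includes a member of $W^\xi_{\alpha,\beta}$ for some $\alpha\in a$.

The *stem* of $p$ is $(f,g,x)$. It has size $<\kappa$ and occupies a bounded set of rows. The restriction $p{\restriction}\xi$ keeps $f$, and keeps the parts of $g,x,F$ in columns below $\xi$.

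**Lemma 3.1.**

(a) The union of a decreasing sequence of fewer than $\lambda$ conditions is a condition.

(b) If $\xi<\delta$ and $p\in P_\delta$, then $p{\restriction}\xi\in P_\xi$. If $q\le p{\restriction}\xi$ in $P_\xi$, then $p\cup q\in P_\delta$. Thus $P_\xi$ is a complete subposet of $P_\delta$.

(c) The union of two conditions with the same stem is a condition. Hence $P_\delta$ is $\kappa^+$-c.c.

(d) Let $p\in P_\delta$. For $U$-almost all $\alpha$, the quadruple $p\cup m^\delta_\alpha\cup K^{\ge\alpha}$ is a condition for every $\delta$-promise $K$.

(e) $P_\delta\in M$.

*Proof.* Apart from the size bounds, (P2)–(P4) concern one column at a time. A witness for (P5) or (P6) persists when the quadruple grows. Together with the $\lambda$-completeness of the ideals, this gives (a), (b) and the first part of (c). There are only $\kappa$ stems, so the chain condition follows.

For (d), take $\alpha$ above the rows of the stem of $p$, and in the set (3.1) for the promise of $p$.

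For (e), the sequences of the $J_\xi,S_\xi,m^\xi,\theta_\xi,W^\xi$ for $\xi<\delta$ belong to $M$, and $H(\kappa^+)\subseteq M$. So $M$ computes $P_\delta$ correctly. ∎

A *predense sequence* is a sequence $d=\langle d_i:i<\kappa\rangle$ whose range is predense in $P_\delta$. A $\delta$-promise $K$ *secures $d$ at* $\alpha\in S_\delta$ if:

* $K\cap(I^\delta_\alpha\times\{\alpha\})=\emptyset$; and
* every condition including $m^\delta_\alpha\cup K^{\ge\alpha}$ is compatible with some $d_i$, $i<\alpha$.

Let $\Gamma_\delta(d)$ be the set of $\alpha\in S_\delta$ at which some promise secures $d$.

**Proposition 3.2.** $\Gamma_\delta(d)\in U$ for every predense sequence $d$ of $P_\delta$.

Granting this, let $J_\delta$ be the normal ideal generated by the nonstationary sets, the ideals $J_\xi$ for $\xi<\delta$, and all the sets $\kappa\setminus\Gamma_\delta(d)$. It is disjoint from $U$, because $U$ is normal. It belongs to $M$, because $M$ has the same promises, predense sequences and $\kappa$-sequences of subsets of $\kappa$ as $V$. So the recursion continues.

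Sections 4 and 5 prove Proposition 3.2 at $\delta$, assuming it at all $\xi<\delta$.

## 4. Master conditions

Fix a predense sequence $d^*$ of $P_\delta$. For a large regular $\Theta$, fix $\mathcal H\prec H(\Theta)$ of size $\kappa$ and closed under ${<}\kappa$-sequences, with $V_\kappa\cup\delta\subseteq\mathcal H$. We require $\mathcal H$ to contain $U$, $d^*$ and the construction so far. Note that each $W^\xi_{\alpha,\beta}$, $\xi<\delta$, is a subset of $\mathcal H$.

For $\xi\le\delta$ let $Q_\xi=j(P_\xi)$. Call $r\in Q_\xi$ a *master* if it includes $j(m^\xi)_\kappa$, and includes $j(K)^{\ge\kappa}$ for every $\xi$-promise $K\in\mathcal H$. Extensions of masters are masters, and so are their restrictions $r{\restriction}j(\zeta)\in Q_\zeta$.

A master has a guard at $(j(\zeta),\kappa)$ with value $J_\zeta$, for each $\zeta<\xi$. So each of its blocks in column $j(\zeta)$ lies below $\kappa$ or above $\kappa$. The elements of the blocks above $\kappa$ are its *upper points* in that column.

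For a quadruple $t$, let $\pi(t)$ be the result of replacing each column index $\zeta$ by $j(\zeta)$ in the last three components. On stems, and on thin sets with boundedly many rows, $\pi$ agrees with $j$. Hence a condition $t$ with promise $F$ satisfies $j(t)=\pi(t)\cup j(F)^{\ge\kappa}$. In particular,
$$j(t)\subseteq r\cup\pi(t)\quad\text{if $t\in P_\xi\cap\mathcal H$ and $r\in Q_\xi$ is a master.} \tag{4.1}$$

For a master $r\in Q_\xi$, let $r^-$ be its part in rows below $\kappa$ and (for the last three components) columns in $j[\xi]$, pulled back by $\pi$. The last component of $r^-$ is a $\xi$-promise, because of the guards in row $\kappa$. We do not claim that $r^-$ is a condition.

For $t\in P_\xi$, write $t\parallel r$ if some member of $Q_\xi$ includes $r\cup\pi(t)$.

**Lemma 4.1 (reflection).** Let $\xi\le\delta$ and let $r\in Q_\xi$ be a master. Let $Z\in\mathcal H$ be a subset of $P_\xi$ with $r\in j(Z)$. Let $K$ be any $\xi$-promise and let $E\in U$; these need not be in $\mathcal H$. Then there are $p\in Z$ and $\nu\in E$ such that
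$$t=p\cup r^-\cup K^{\ge\nu}$$
is a condition, and every block of $t$ in a column from $I^\xi_\nu$ either belongs to $r^-$ or lies above $\nu$.

*Proof.* Let $s$ be the stem of $r^-$ and $L$ its promise. Then $s\in\mathcal H$. For $p\in P_\xi$, let $p|\nu$ consist of the collapse part of $p$ below row $\nu$, together with the guards (with their values) and blocks of $p$ lying in $I^\xi_\nu\times\nu$. Put
$$Z'=\{(\nu,p)\in S_\xi\times Z:\ m^\xi_\nu\subseteq p\text{ and }p|\nu=s\}.$$
Then $Z'\in\mathcal H$ and $(\kappa,r)\in j(Z')$.

We claim that for every $\xi$-promise $K'$ and every $E'\in U$ there is $(\nu,p)\in Z'$ such that $\nu\in E'$ and $p\cup K'^{\ge\nu}$ is a condition. Otherwise, by elementarity there is a counterexample $(K',E')\in\mathcal H$. But then $\kappa\in j(E')$ and $r\cup j(K')^{\ge\kappa}=r$. So $(\kappa,r)$ contradicts the elementarity of $j$.

Apply the claim with $K'=K\cup L$. For $E'$ take the set of $\nu\in E$ that lie in the set (3.1) for $L$ at stage $\xi$ and satisfy $L^{<\nu}\subseteq I^\xi_\nu\times\nu$. The assertion about blocks follows from $p|\nu=s$ and the guards $m^\xi_\nu$.

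By Lemma 3.1(c), it remains to check (P4) for $p\cup L^{<\nu}$. Only columns in $I^\xi_\nu$ are involved. In those columns, the blocks and guards below $\nu$ belong to $s$, so they respect $L$ because $r$ is a condition. The guards in row $\nu$ respect $L$ by the choice of $E'$. Blocks above $\nu$ miss $L^{<\nu}$, and the ideals at guards above $\nu$ contain all bounded sets. ∎

For the rest of this section $\xi<\delta$, so Proposition 3.2 is available at $\xi$.

**Lemma 4.2 (localization).** Let $r\in Q_\xi$ be a master and $\mathcal D$ a family of fewer than $\kappa$ predense sequences of $P_\xi$. There are $r_1\le r$ and $\gamma<\kappa$ such that, for every $d\in\mathcal D$:

(a) every condition of $P_\xi$ including $r_1^-$ is compatible with some $d_i$, $i<\gamma$;

(b) $d_i\subseteq\bar d_i\cup r_1^-$ for all $i<\gamma$, where $\bar d_i$ is $d_i$ with its promise cut down to the rows below $\gamma$.

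*Proof.* Choose $\gamma\in\bigcap_{d\in\mathcal D}\Gamma_\xi(d)$ above $|\mathcal D|$, above the rows of the stem of $r^-$, and in the set (3.1) for the promise of $r^-$. For each $d\in\mathcal D$ take a promise securing $d$ at $\gamma$, and also the promises of the $d_i$ for $i<\gamma$. Let $L$ be the union of the parts of all these promises in rows $\ge\gamma$. At most $\gamma$ promises are involved, so $L$ is a promise.

Put $r_1=r\cup\pi(m^\xi_\gamma\cup L)$. The new guards are legitimate by the choice of $\gamma$. In the columns $j[\xi]$, the condition $r$ has no blocks or guards in the rows $[\gamma,\kappa)$. Its guards in row $\kappa$ respect $\pi(L)$ since $L_\zeta\in J_\zeta$, and the ideals at higher guards contain all subsets of $\kappa$. So $r_1\in Q_\xi$. Properties (a) and (b) follow from the choice of $L$. ∎

Each $\bar d_i$ has size $<\kappa$. So any sequence of fewer than $\kappa$ such objects belongs to $\mathcal H$, even when $d$ does not. Also $j(\bar d_i)=\pi(\bar d_i)$.

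Call $t\in P_\xi$ a *residue* of a master $r$ if $t\supseteq r^-$ and $t'\parallel r$ for every $t'\le t$. A residue of an extension of $r$ is a residue of $r$.

**Lemma 4.3.** Every master $r\in Q_\xi$ has a residue. Moreover, if $t\parallel r$, then some extension of $t$ is a residue of $r$.

*Proof.* We first show that every predense sequence $d$ has a term $d_i\parallel r$. Suppose not, and apply Lemma 4.2 to $\{d\}$. By (b), no member of $Q_\xi$ includes $r_1\cup j(\bar d_i)$ for any $i<\gamma$. So $r_1\in j(Z)$, where
$$Z=\{p\in P_\xi:\text{ for no $i<\gamma$ does a condition include }p\cup\bar d_i\}\in\mathcal H .$$
Lemma 4.1 gives a condition including $p\cup r_1^-$ for some $p\in Z$. This contradicts (a).

By the chain condition, the set $\{t:t\nparallel r\}$ is therefore not dense. Fix $t_0$ all of whose extensions $t'$ satisfy $t'\parallel r$, and take $r'\in Q_\xi$ including $r\cup\pi(t_0)$. By Lemma 4.1 some condition includes $(r')^-$. It includes $t_0\cup r^-$, so it is a residue of $r$.

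For the last assertion, take a residue of a master including $r\cup\pi(t)$. ∎

For a $V$-generic $G\subseteq P_\xi$, let $Q_\xi/G$ be the set of masters that have a residue in $G$. Then:
$$\text{if $r\in Q_\xi/G$ and $t\in G$, some $r'\in Q_\xi/G$ includes $r\cup\pi(t)$.} \tag{4.2}$$
Indeed, let $t'$ be any condition extending both $t$ and a residue of $r$. Some master $r'$ includes $r\cup\pi(t')$, and every residue of $r'$ extends $t'$. So (4.2) holds by density.

Say that $p\in P_\xi$ *certifies* $(\alpha,b)$ if $p$ includes a member of $W^\xi_{\alpha,\beta}$ for every $\beta\in b$. For members of $Q_\xi$ we use the same word, with $j(W^\xi)$ in place of $W^\xi$. The next lemma is the only place where richness is used.

**Lemma 4.4.** Let $G\subseteq P_\xi$ be generic, let $r\in Q_\xi/G$, and let $b\subseteq j(\kappa)\setminus\kappa$ have size $<\chi_\xi$. Then
$$Y(r,b)=\{\alpha<\kappa:\text{ no $r'\le r$ in $Q_\xi/G$ certifies }(\alpha,b)\}$$
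is bounded in $\kappa$.

*Proof.* Note that $b\in M$, by the closure of $P_\xi$ and of $M$. Let $\dot Y$ name the displayed set, and suppose the lemma fails. Then there are $\eta<\kappa$ and a residue $t$ of $r$ such that $t$ forces that $\eta$ witnesses the richness of $\dot c_\xi$ for $\dot Y$.

For $\alpha<\eta$ let $d^\alpha$ be a predense sequence of conditions deciding whether $\alpha\in\dot Y$. Apply Lemma 4.2 to these sequences and to a master including $r\cup\pi(t)$, obtaining $r_1$ and $\gamma$. Put
$$T=\{(\alpha,i)\in\eta\times\gamma:\ d^\alpha_i\Vdash\alpha\in\dot Y\}.$$
If $(\alpha,i)\in T$, then no $r'\in Q_\xi$ including $r_1\cup j(\bar d^\alpha_i)$ certifies $(\alpha,b)$. For a residue of such an $r'$ would extend $d^\alpha_i$ and force $\alpha\notin\dot Y$.

Let $Z$ be the set of $p\in P_\xi$ for which there is $b'\in[\kappa\setminus\eta]^{<\chi_\xi}$ such that
$$\text{for all }(\alpha,i)\in T,\text{ no condition including }p\cup\bar d^\alpha_i\text{ certifies }(\alpha,b').$$
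Then $Z\in\mathcal H$, and $b$ witnesses that $r_1\in j(Z)$. By Lemma 4.1, some condition $t_1$ includes $p\cup r_1^-$ with $p\in Z$. Let $b'$ witness that $p\in Z$.

Since $t_1\le t$, there are $\alpha<\eta$ and $t_2\le t_1$ such that $t_2$ forces $\alpha\in\dot Y$ and $\dot c_\xi(\alpha,\beta)=0$ for all $\beta\in b'$. By ${<}\lambda$-closure we may assume that $t_2$ certifies $(\alpha,b')$. By Lemma 4.2(a) we may assume that $t_2\le d^\alpha_i$ for some $i<\gamma$. Then $(\alpha,i)\in T$, contradicting the choice of $b'$. ∎

## 5. Amalgamation

We shall prove:
$$\text{every master $r^*\in Q_\delta$ is compatible with $j(d^*_i)$ for some $i<\kappa$.} \tag{5.1}$$

This implies Proposition 3.2. To see this, enumerate the $\delta$-promises in $\mathcal H$ as $\langle K_i:i<\kappa\rangle$, and put $L=\bigcup_iK_i^{\ge i+1}$. This is a promise, by the normality of the ideals $J_\zeta$. Every member of $Q_\delta$ including $j(m^\delta)_\kappa\cup j(L)^{\ge\kappa}$ is a master. Also $\kappa\notin j(L_\zeta)$ for all $\zeta<\delta$, because $J_\zeta\cap U=\emptyset$. So, by (5.1), $j(L)$ secures $j(d^*)$ at $\kappa$ in $M$. Thus $\Gamma_\delta(d^*)\in U$.

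To prove (5.1), we may assume that $r^*$ extends a term of $j(d^*)$. The plan is to reflect $r^*$ to a condition whose new blocks are widely spaced, and then to reconcile these blocks with $r^*$ from the bottom up.

### 5.1. Spacing the blocks

Let $\Omega$ be a regular cardinal much larger than $\Theta$. Fix a continuous increasing chain $\langle N_\alpha:\alpha<\kappa\rangle$ of elementary submodels of $H(\Omega)$ of size $<\kappa$, such that $\lambda\cup\alpha\subseteq N_\alpha$ and each $N_{\alpha+1}$ is closed under ${<}\lambda$-sequences. We require $N_0$ to contain $\mathcal H$, $r^*$, $j{\restriction}H(\Theta)$ and the construction so far. Put
$$E=\{\alpha\in(\lambda,\kappa):\ \alpha\text{ is inaccessible and }N_\alpha\cap\kappa=|N_\alpha|=\alpha\}\in U .$$
For $\alpha\in E$, the model $N_\alpha$ is closed under ${<}\lambda$-sequences, and $N_\alpha\cap\xi=I^\xi_\alpha$ for every $\xi\le\delta$ in $N_\alpha$.

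For $\xi<\delta$, call $\alpha$ *$\xi$-good* if $\alpha\in E\cap S_\xi$, $\xi\in N_\alpha$, and $\alpha\in\Gamma_\zeta(d)$ for every $\zeta\le\xi$ in $N_\alpha$ and every predense sequence $d\in N_\alpha$ of $P_\zeta$. By the definition and normality of $J_\xi$, the ordinals that are not $\xi$-good form a set in $J_\xi$. If $\alpha$ is $\xi$-good and $\zeta\in N_\alpha\cap\xi$, then $\alpha$ is $\zeta$-good.

For each $\xi<\delta$, each $\xi$-good $\alpha$ and each predense sequence $d\in N_\alpha$ of $P_\xi$, choose a promise $L(\xi,\alpha,d)$ securing $d$ at $\alpha$. Put
$$K=\{(\xi,\alpha):\xi\in I^\delta_\alpha\text{ and $\alpha$ is not $\xi$-good}\}\ \cup\ \bigcup_{\xi,\alpha,d}L(\xi,\alpha,d)^{\ge\alpha}.$$

We check that $K$ is a $\delta$-promise. It is thin, since at most $|\beta|$ triples $(\xi,\alpha,d)$ contribute to row $\beta$. In column $\zeta$, the points $\beta$ contributed by triples with $\alpha<\beta$ form a diagonal union of members of $J_\zeta$. A triple with $\alpha=\beta$ can contribute $(\zeta,\beta)$ only if $\zeta\notin N_\beta$, by the first clause in the definition of securing. This happens for only boundedly many $\beta$.

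By construction:
$$\text{if $\alpha$ is $\xi$-good and $t\in P_\xi$ includes $m^\xi_\alpha\cup(K{\restriction}\xi)^{\ge\alpha}$, then $t$ is $(N_\alpha,P_\xi)$-generic.} \tag{5.2}$$
As usual, for generic $G\ni t$ this gives $N_\alpha[G]\prec H(\Omega)^{V[G]}$ and $N_\alpha[G]\cap V=N_\alpha$.

Apply Lemma 4.1 to $r^*$, $K$, $E$ and the set $Z$ of conditions extending a term of $d^*$. We obtain a condition $t^*$ and an ordinal $\nu\in E$, which remain fixed.

### 5.2. Matched pairs

Let $\xi\le\delta$, let $t\in P_\xi$, and let $r\in Q_\xi$ be a master. A block $(\zeta,a)$ of $t$ is *settled* if, for every upper point $\beta$ of $r$ in column $j(\zeta)$, there is $\alpha\in a$ such that $r$ includes a member of $j(W^\zeta)_{\alpha,\beta}$. By (P6), blocks belonging to $r^-$ are settled.

The pair $(t,r)$ is *$\xi$-matched* if:

* $t\supseteq r^-\cup(K{\restriction}\xi)^{\ge\nu}$; and
* for every unsettled block $(\zeta,a)$ of $t$, there is $\gamma\in E$ with $\nu\le\gamma\le\min a$ and $r\in N_\gamma$.

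We record three facts.

**(M1)** If $r\in N_\gamma$ and $(\zeta,a)$ is unsettled, then $\zeta\in N_\gamma$.

Indeed, $r$ has a block in column $j(\zeta)$, and it has fewer than $\lambda$ blocks.

**(M2)** If $(\zeta,a)$ is unsettled in a matched pair, then every $\alpha\in a$ is $\zeta$-good, and $r\in N_{\min a}$.

Indeed, $\zeta\in I^\delta_\gamma\subseteq I^\delta_\alpha$ by (M1), while $(\zeta,\alpha)\notin K$ by (P4).

**(M3)** The union of a decreasing sequence of $\xi$-matched pairs, of limit length $<\lambda$, is $\xi$-matched. Each of its unsettled blocks is an unsettled block of all sufficiently late terms.

The second assertion is immediate from the definition. The first then follows from (M2) and the closure of $N_{\min a}$.

The pair $(t^*,r^*)$ is $\delta$-matched. By (M1), an unsettled block has its column in $N_0\cap\delta\subseteq I^\delta_\nu$. It does not belong to $(r^*)^-$, so it lies above $\nu$ by Lemma 4.1.

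**Lemma 5.1.** For every $\varepsilon\le\delta$, every $\varepsilon$-matched pair $(t,r)$ satisfies $t\parallel r$.

*Proof.* We use induction on $\varepsilon$.

**Step 1: one point.** *Let $\xi<\varepsilon$ and let $(t,r)$ be $\xi$-matched. Let $\alpha<\alpha'$ be $\xi$-good, with $\nu\le\alpha$ and $m^\xi_\alpha\cup m^\xi_{\alpha'}\subseteq t$. Let $b\subseteq j(\kappa)\setminus\kappa$ have size $<\chi_\xi$, and assume $r,b\in N_\alpha$. Then $(t,r)$ has a $\xi$-matched extension $(t',r')$ such that $r'\in N_{\alpha'}$, $r'$ certifies $(\alpha,b)$, and all unsettled blocks lie above $\alpha'$.*

By the induction hypothesis $t\parallel r$. By Lemma 4.3 we may force with $P_\xi$ to obtain $G\ni t$ with $r\in Q_\xi/G$. By (5.2), $t$ is generic for both $N_\alpha$ and $N_{\alpha'}$.

The set $Y(r,b)$ belongs to $N_\alpha[G]$ and is bounded in $\kappa$ by Lemma 4.4. So its supremum lies in $N_\alpha[G]\cap\kappa=\alpha$. Thus $\alpha\notin Y(r,b)$, and some $r_0\le r$ in $Q_\xi/G$ certifies $(\alpha,b)$. By the elementarity of $N_{\alpha'}[G]$ we may take $r_0\in N_{\alpha'}$.

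Given $r_n\in N_{\alpha'}\cap(Q_\xi/G)$, choose $t_n\in G$ including $t$, $r_n^-$ and all earlier $t_k$. Let $x_n$ be the set of blocks $(\zeta,a)$ of $t_n$ with $\zeta\in N_{\alpha'}$ and $a<\alpha'$. Then $x_n\in N_{\alpha'}$ by closure. By (4.2) and elementarity, choose $r_{n+1}\in N_{\alpha'}\cap(Q_\xi/G)$ including $r_n\cup\pi(x_n)$.

The two sequences lie in $V$, because $P_\xi$ is countably closed. Put $t'=\bigcup_nt_n$ and $r'=\bigcup_nr_n$. Then $t'\supseteq(r')^-$ and $r'\in N_{\alpha'}$.

Let $(\zeta,a)$ be unsettled in $(t',r')$. By (M1), $\zeta\in N_{\alpha'}\cap\xi=I^\xi_{\alpha'}$, so $(\zeta,\alpha')$ is a guard of $t'$. Hence $a<\alpha'$ or $\alpha'<a$. In the first case the block belongs to some $x_n$, hence to $(r')^-$, so it is settled. Thus $\alpha'<a$. This shows that $(t',r')$ is matched and has the required properties. The existence of such a pair is absolute to $V$.

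**Step 2: one block.** *Let $(t,r)$ be $\varepsilon$-matched, and let $\alpha_0$ be the least ordinal occurring in an unsettled block. Then $(t,r)$ has an $\varepsilon$-matched extension all of whose unsettled blocks lie above $\alpha_0$.*

Let $(\xi,a)$ be unsettled with $\min a=\alpha_0$. Put $\theta=\theta_\xi$ and enumerate $a$ increasingly as $\langle\alpha_i:i<\theta\rangle$. By (M1), (M2) and (P5), we have $r,\xi\in N_{\alpha_0}$, each $\alpha_i$ is $\xi$-good, and $m^\xi_{\alpha_i}\subseteq t$.

Suppose $(\xi',a')$ is another unsettled block with $\xi'\ge\xi$, and put $\alpha'=\min a'\ge\alpha_0$. We claim that
$$a<\alpha',\qquad\alpha'\text{ is $\xi$-good},\qquad m^\xi_{\alpha'}\subseteq t. \tag{5.3}$$
If $\xi'=\xi$, this follows from (P3), (M2) and (P5). If $\xi'>\xi$, then $\xi\in N_{\alpha'}\cap\xi'=I^{\xi'}_{\alpha'}$. So $\alpha'$ is $\xi$-good and $m^\xi_{\alpha'}\subseteq m^{\xi'}_{\alpha'}\subseteq t$. Moreover $(\xi,\alpha')$ is a guard of $t$, which gives $a<\alpha'$.

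Let $\alpha_\theta$ be the least such $\alpha'$. If there is no such block, choose instead a $\xi$-good $\alpha_\theta>a$ for which $t\cup m^\xi_{\alpha_\theta}$ is a condition, using Lemma 3.1(b),(d), and replace $t$ by that condition. In either case (5.3) holds for $\alpha_\theta$.

The upper points of $r$ in column $j(\xi)$ form a set of size $<\lambda$. By suitability, write it as $\bigcup_{i<\theta}b_i$, with $|b_i|<\chi_\xi$ and $b_i\in N_{\alpha_0}$.

We build a decreasing sequence of $\xi$-matched pairs $(t_i,r_i)$, $i\le\theta$, with $r_i\in N_{\alpha_i}$. Start with $(t{\restriction}\xi,\ r{\restriction}j(\xi))$, which is $\xi$-matched by the minimality of $\alpha_0$. To pass from $i$ to $i+1$, apply Step 1 to $\alpha_i,\alpha_{i+1},b_i$. At limits take unions, using (M3) and the closure of $N_{\alpha_i}$.

Put $t'=t\cup t_\theta$ and $r'=r\cup r_\theta$. These are conditions by Lemma 3.1(b), and $t'\supseteq(r')^-$. The block $(\xi,a)$ is now settled. Let $(\zeta,a')$ be unsettled in $(t',r')$.

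* Suppose $\zeta<\xi$. Then the block is unsettled in $(t_\theta,r_\theta)$, and hence in some $(t_{i+1},r_{i+1})$. So $a'>\alpha_0$. By (M2), $\min a'\in E$ and $r_\theta\in N_{\min a'}$. Hence $r'\in N_{\min a'}$.
* Suppose $\zeta\ge\xi$. No blocks or upper points were added in these columns, so the block was already unsettled in $(t,r)$. Hence $\min a'\ge\alpha_\theta$, and $r'\in N_{\alpha_\theta}$.

So $(t',r')$ is as required.

**Step 3: termination.** *Every $\varepsilon$-matched pair has an $\varepsilon$-matched extension with no unsettled block.*

Suppose not. Iterate Step 2, taking unions at limits, to obtain pairs $(t_i,r_i)$ for all $i<\lambda$. Let $B_i$ be an unsettled block of $(t_i,r_i)$ with least minimum. By Step 2 and (M3) these minima strictly increase, so the $B_i$ are distinct.

For limit $i$, the block $B_i$ belongs to $t_k$ for some $k<i$. Since $\lambda$ is regular and uncountable, Fodor's lemma gives a single $t_k$ containing $\lambda$ of these blocks. This contradicts (P3).

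**Step 4: the amalgam.** *If $(t,r)$ is $\varepsilon$-matched and has no unsettled block, then $r\cup\pi(t)\in Q_\varepsilon$.*

The quadruple belongs to $M$ and satisfies the size bounds. Its first two components are functions, since $t\supseteq r^-$. Columns outside $j[\varepsilon]$ are as in $r$. A column $j(\zeta)$ agrees with $\pi(t)$ below row $\kappa$, and with $r$ from row $\kappa$ on. No block in that column crosses $\kappa$. This gives (P1)–(P3), and (P5) is inherited from $t$ and $r$.

For (P4), the only new interaction is between the promise $F$ of $t$ and the guards of $r$ in rows $\ge\kappa$. In row $\kappa$ we have $F_\zeta\in J_\zeta$, and for higher rows $F_\zeta$ is a bounded set.

For (P6), consider two blocks in column $j(\zeta)$.

* If both lie above $\kappa$, then $r$ supplies the witnesses.
* If both lie below $\kappa$, then $t$ supplies witnesses $w\in W^\zeta_{\alpha,\beta}\subseteq\mathcal H$, and $j(w)\subseteq r\cup\pi(t)$ by (4.1).
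* If one lies on each side of $\kappa$, the witnesses exist because the lower block is settled.

Steps 3 and 4 prove the lemma. ∎

Lemma 5.1 gives $t^*\parallel r^*$. The condition $t^*$ extends some $d^*_i\in\mathcal H$. By (4.1), any member of $Q_\delta$ including $r^*\cup\pi(t^*)$ extends $j(d^*_i)$. This proves (5.1), and with it Proposition 3.2. ∎

## 6. Proof of Theorem B

Since $2^\kappa=\kappa^+$, each $P_\zeta$ has at most $\kappa^+$ nice names for colourings $[\kappa]^2\to2$. By the usual bookkeeping, arrange that every triple $(\chi,\theta,\dot c)$, with $(\chi,\theta)$ suitable and $\dot c$ such a name, is considered at unboundedly many later stages $\xi$.

At such a stage let $(\chi_\xi,\theta_\xi)=(\chi,\theta)$. Let $\dot c_\xi$ name $\dot c$ if that colouring is $\chi$-rich in the $P_\xi$-extension. Otherwise let it name the constant colouring $0$, which is $\chi$-rich.

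Put $P=\bigcup_{\delta<\kappa^+}P_\delta$. By Lemma 3.1, $P$ is ${<}\lambda$-closed, and each $P_\delta$ is a complete subposet of $P$.

**The chain condition.** Let $p_i\in P$ for $i<\kappa^+$, with promises $F^i$. We may assume that for stationarily many $i$ of cofinality $\kappa$, the stem of $p_i$ lies in the rows below one fixed $\eta<\kappa$. The stem of $p_i{\restriction}i$ and the set $F^i\cap(i\times\eta)$ have size $<\kappa$. By Fodor's lemma and $\kappa^{<\kappa}=\kappa$, both are constant on a stationary set.

Choose $i<k$ in that set with $p_i\in P_k$. Below row $\eta$, the guards, blocks and promise of $p_i\cup p_k$ agree with those of $p_i$ in columns below $k$, and with those of $p_k$ in the other columns. There are no guards or blocks in rows $\ge\eta$, and the collapse parts of $p_i$ and $p_k$ coincide. So $p_i\cup p_k$ is a condition.

Thus $P$ is $\kappa^+$-c.c. In particular, every subset of $\kappa\times\kappa$ in the extension is added by some $P_\delta$.

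**Cardinals.** Let $p\in P_\delta$, and let $\dot h$ be a $P_\delta$-name for a function from some $\eta<\kappa$ to $\kappa$. For $k<\eta$ let $d^k$ be a predense sequence of conditions deciding $\dot h(k)$. By Proposition 3.2, choose $\alpha>\eta$ in $\bigcap_k\Gamma_\delta(d^k)$ as in Lemma 3.1(d). Let $K_k$ secure $d^k$ at $\alpha$. The condition
$$p\cup m^\delta_\alpha\cup\bigcup_{k<\eta}K_k^{\ge\alpha}$$
forces the range of $\dot h$ into a ground model set of size at most $\alpha$.

So $\kappa$ remains regular. Since $P_0=\mathrm{Col}(\lambda,{<}\kappa)$ and $P$ is ${<}\lambda$-closed, $P$ forces $\kappa=\lambda^+$ and $\lambda^{<\lambda}=\lambda$.

**The partition relation.** Let $(\chi,\theta)$ be suitable, and suppose $p\in P$ forces that $\dot c$ is $\chi$-rich. We may assume that $\dot c$ is a nice $P_\zeta$-name for some $\zeta$. Choose a stage $\xi$ at which $(\chi,\theta,\dot c)$ is considered and such that $p\in P_\xi$. Richness passes down from the final extension to the $P_\xi$-extension, directly from its definition. So $p\Vdash_P\dot c_\xi=\dot c$.

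Let $\dot X$ be the $P_{\xi+1}$-name for the union of all blocks in column $\xi$ of conditions in the generic filter. We claim that $p$ does not force $\dot X$ to be bounded in $\kappa$.

Suppose it does. Apply the preceding argument in $P_{\xi+1}$ to a name for a bound. This gives $q\le p$ and $\eta<\kappa$ with $q\Vdash\dot X\subseteq\eta$, where $q$ is obtained from $p$ by adding only guards and a promise. In particular, $q$ has no block in column $\xi$.

Let $F$ be the promise of $q$. Choose an increasing sequence $\langle\alpha_i:i<\theta\rangle$ in $S_\xi\setminus F_\xi$, above $\eta$ and above the rows of the stem of $q$. Choose it also inside the set (3.1) for $F{\restriction}\xi$ at stage $\xi$. Each of these requirements holds on a set in $U$. Then
$$q\ \cup\ \bigcup_{i<\theta}m^\xi_{\alpha_i}\ \cup\ \bigl\{(\xi,\{\alpha_i:i<\theta\})\bigr\}$$
is a condition, and it forces $\dot X\not\subseteq\eta$. This is a contradiction.

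So some extension of $p$ forces $\dot X$ to be unbounded. By (P3), it forces the generic blocks in column $\xi$ to form an increasing sequence $\langle a_i:i<\kappa\rangle$ of sets of order type $\theta$. By (P6), whenever $i<k$ and $\beta\in a_k$, some $\alpha\in a_i$ has $c(\alpha,\beta)=0$. Since $p$ was arbitrary, Theorem B follows. ∎
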